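# Krein's trace formula holds whenever both sides make sense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be self-adjoint operators affiliated with a semifinite von Neumann algebra $(\mathcal M,\tau)$, with $A-B\in L_1(\mathcal M,\tau)$ and spectral shift function $\xi$. We prove that $\tau(f(A)-f(B))=\int f'\xi$ for every locally absolutely continuous $f$ such that $f(A)-f(B)$ and $f'\xi$ are integrable. For every Lipschitz $f$ the formula holds with no further hypothesis, if the trace is taken as a principal value. In particular, for a trace class perturbation on a Hilbert space and any real Lipschitz $f$, the eigenvalues of $f(A)-f(B)$, ordered by modulus, are $o(1/n)$, and their series converges to $\int f'\xi$.

## 1. Introduction

Let $\mathcal M\subset B(H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $L_0$ be the algebra of $\tau$-measurable operators, and let $L_p=L_p(\mathcal M,\tau)$.

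For self-adjoint $A,B$ affiliated with $\mathcal M$ and self-adjoint $V\in L_0$, we write $A-B=V$ if $A$ extends the operator $B+V$ defined on $\operatorname{dom}B\cap\operatorname{dom}V$. Such a $V$ is unique (Lemma 2.1). For bounded $V$ this just means $A=B+V$. We understand $f(A)-f(B)$ in the same way. Functions $f$ are real-valued; complex ones are handled through their real and imaginary parts.

The Lifshits–Krein trace formula for a pair with $A-B\in L_1$ is
$$
\tau\big(f(A)-f(B)\big)=\int_{\mathbb R}f'(s)\,\xi(s)\,ds. \tag{1.1}
$$

### Previous results

For $\mathcal M=B(H)$, Krein [11] proved (1.1) when $f'$ is the Fourier transform of a finite measure, and asked whether it holds for all Lipschitz $f$. Farforovskaya [9] showed that $f(A)-f(B)$ need not then be of trace class. Peller proved (1.1) for the Besov class $B^1_{\infty,1}$ [14], and later for all operator Lipschitz functions [15]. These are exactly the functions for which $f(A)-f(B)$ is of trace class for *every* pair. Analogous maximal classes for relatively trace class perturbations, which we do not consider, are found in [1, 2].

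For semifinite algebras, bounded perturbations were treated by Azamov, Dodds and Sukochev [3]. Potapov, Sukochev and Zanin [16, Theorem 7] proved (1.1) for $\sigma$-finite $\mathcal M$, arbitrary $A-B\in L_1$, and $\widehat{f'}\in L_1(\mathbb R)$. They also noted the extension to $B^1_{\infty,1}$.

For general Lipschitz $f$, Caspers, Potapov, Sukochev and Zanin [6] proved the weak type estimate conjectured by Nazarov and Peller [12]:
$$
\|f(A)-f(B)\|_{1,\infty}\le C\|f\|_{\rm Lip}\|A-B\|_1 .
$$

These results give no trace formula for a general Lipschitz function. Nor do they decide whether (1.1) holds when $f$ is not operator Lipschitz but $f(A)-f(B)$ is of trace class for the pair at hand. Trace class differences with rough $f$ occur naturally; see [10]. We settle both questions.

### New results

Write $E_T$ for the spectral measure of $T$. For $x\in L_0$ put
$$
d_x(t)=\tau\big(E_{|x|}(t,\infty)\big),\qquad \|x\|_{1,\infty}=\sup_{t>0}t\,d_x(t).
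$$
Let $L_{1,\infty}$ be the space where this quantity is finite. For $x\in L_{1,\infty}$ and $0<a<b<\infty$ put
$$
\tau_{a,b}(x)=\tau\big(xE_{|x|}(a,b]\big),\qquad N(x)=\|x\|_{1,\infty}+\sup_{a<b}|\tau_{a,b}(x)|.
$$
Let $\mathcal A$ be the set of $x\in L_{1,\infty}$ such that $t\,d_x(t)\to0$ both as $t\to0$ and as $t\to\infty$, and such that the finite limit
$$
\tau_{\rm pv}(x)=\lim_{a\to0,\ b\to\infty}\tau_{a,b}(x)
$$
exists. This is an operator version of the Kolmogorov–Titchmarsh $A$-integral [18]. By Lemma 3.1, $\mathcal A$ is a vector space containing $L_1$, and $\tau_{\rm pv}$ is a linear extension of $\tau$.

In the following statements $\mathcal M$ need not be $\sigma$-finite, and $A,B,V$ may all be unbounded.

**Theorem A.** *Let $A-B=V\in L_1$. There is a unique real $\xi=\xi_{A,B}\in L_1(\mathbb R)$ such that, for every Lipschitz $f$, the difference $f(A)-f(B)$ exists, belongs to $\mathcal A$, and satisfies*
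$$
\tau_{\rm pv}\big(f(A)-f(B)\big)=\int_{\mathbb R}f'\xi. \tag{1.2}
$$
*Moreover $\|\xi\|_1\le\|V\|_1$ and $\int\xi=\tau(V)$. With an absolute constant $C$,*
$$
N\big(f(A)-f(B)\big)\le C\|f\|_{\rm Lip}\|V\|_1. \tag{1.3}
$$

**Theorem B.** *Let $A-B\in L_1$ and let $f$ be locally absolutely continuous. If $f(A)-f(B)\in L_1$ and $f'\xi\in L_1(\mathbb R)$, then (1.1) holds.*

**Corollary C.** *Let $A,B$ be self-adjoint operators on a Hilbert space with trace class difference, and let $f$ be Lipschitz. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the compact operator $f(A)-f(B)$, with multiplicity and in order of non-increasing modulus. Then*
$$
n\lambda_n\to0,\qquad \sup_n\Big|\sum_{k\le n}\lambda_k\Big|\le C\|f\|_{\rm Lip}\|A-B\|_1,\qquad \sum_{k=1}^\infty\lambda_k=\int f'\xi .
$$

Thus Krein's question has a positive answer once the eigenvalue series is allowed to converge conditionally.

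**Corollary D.** *Let $A-B\in L_1$.*

1. *If $f$ is Lipschitz and the negative part of $f(A)-f(B)$ is in $L_1$, then $f(A)-f(B)\in L_1$.*
2. *For monotone $f$, the hypothesis $f'\xi\in L_1(\mathbb R)$ in Theorem B follows from the other hypotheses.*
3. *Under the hypotheses of Theorem B, for almost every $y$,*
$$
\xi_{f(A),f(B)}(y)=\sum_{s:\,f(s)=y}\operatorname{sgn}f'(s)\,\xi_{A,B}(s).
$$

Theorem A contains the trace formulas of [15] and [16]. The bound on $\|\cdot\|_{1,\infty}$ in (1.3) is the theorem of [6], which our argument reproves along the way. The bound on the truncated traces, the $o(1/n)$ decay, formula (1.2) and Theorem B are, to my knowledge, new already for $B(H)$. Both function classes are optimal (Section 8).

The main step is the decomposition in Proposition 4.1. Its first ingredient is an operator obstacle problem, inspired by the use of obstacle problems for weak type bounds by Ouyang, Spector and Stockdale [13]. The $L_1$ bound there follows the pattern of Brezis and Strauss [5]. The passage from finite to infinite traces uses Weyl–von Neumann projections, as in Voiculescu [19] and in [16].

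## 2. Preliminaries

The symbol $\lesssim$ denotes an inequality up to an absolute constant, and $\|\cdot\|$ is the operator norm. Let $\mathbf l(x),\mathbf r(x)$ be the left and right supports of $x$, and put
$$
\operatorname{rk}x=\tau(\mathbf l(x))=\tau(\mathbf r(x))=d_x(0).
$$
We use the following standard facts; see [8] for background.

- For projections, $\tau(p\vee q)\le\tau(p)+\tau(q)$, and $p\wedge q^\perp=0$ implies $\tau(p)\le\tau(q)$.
- We have $d_{x+y}(s+t)\le d_x(s)+d_y(t)$ for $s,t\ge0$, and $\operatorname{rk}(xy)\le\min(\operatorname{rk}x,\operatorname{rk}y)$.
- $L_0$ is a complete topological $*$-algebra for convergence in measure, which means $d_{x_k-x}(t)\to0$ for all $t>0$. The $L_p$ norms are lower semicontinuous for this convergence.
- A bounded sequence in $\mathcal M$ that tends to $0$ in measure tends to $0$ strongly.

Put $R_T=(T-i)^{-1}$ for self-adjoint $T$.

**Lemma 2.1.** *$A-B=V$ if and only if $R_B-R_A=R_AVR_B$ in $L_0$. In particular, $V$ is determined by $A$ and $B$.*

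*Proof.* The vectors $\zeta$ with $\omega=R_B\zeta\in\operatorname{dom}V$ form a $\tau$-dense subspace. For such $\zeta$, the identity $(R_B-R_A)\zeta=R_AVR_B\zeta$ reads $\omega=R_A(\zeta+V\omega)$. This says that $\omega\in\operatorname{dom}A$ and $A\omega=B\omega+V\omega$. Measurable operators that agree on a $\tau$-dense subspace are equal, which gives the equivalence. Uniqueness holds because $R_A$ and $R_B$ have full supports. ∎

The next two lemmas are well known; see [4] and [16, Lemma 8].

**Lemma 2.2.** *Let $A,B\in\mathcal M$ be self-adjoint with spectra in a compact interval $I$, and let $A-B\in L_2$. Then $\|f(A)-f(B)\|_2\le\|f\|_{{\rm Lip}(I)}\|A-B\|_2$.*

*Proof.* Left multiplication by $A$ and right multiplication by $B$ are commuting self-adjoint operators on $L_2$. For a polynomial $f$, the divided difference of $f$, evaluated at this pair, maps $A-B$ to $f(A)-f(B)$. The spectral theorem gives the bound. In general, approximate $f$ uniformly by its Bernstein polynomials, whose Lipschitz constants on $I$ are no larger. ∎

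**Lemma 2.3.** *Let $\tau(1)<\infty$, let $A,B\in\mathcal M$ be self-adjoint, and let $V=A-B$. Put $n_T(s)=\tau(E_T(s,\infty))$ and $\xi=n_A-n_B$. Then (1.1) holds for all Lipschitz $f$, and*
$$
\|\xi\|_1\le\|V\|_1,\qquad \|\xi\|_\infty\le\operatorname{rk}V.
$$

*Proof.* Formula (1.1) is Fubini's theorem. The operator $T=B+V_+=A+V_-$ dominates $A$ and $B$, so $n_T\ge n_A,n_B$. Hence
$$
\|\xi\|_1\le\int(n_T-n_A)+\int(n_T-n_B)=\tau(V_-)+\tau(V_+).
$$
Finally, $E_A(s,\infty)\wedge\big(E_B(s,\infty)\vee\mathbf r(V)\big)^\perp=0$, so $n_A\le n_B+\operatorname{rk}V$. The same holds with $A$ and $B$ exchanged. ∎

## 3. The principal value trace

Estimates such as (3.1) below are familiar from the theory of commutator subspaces; compare [7].

**Lemma 3.1.**

1. *$N(x+y)\lesssim N(x)+N(y)$, and $N(x)\le2\|x\|_1$.*
2. *$\mathcal A$ is a vector space containing $L_1$, and $\tau_{\rm pv}$ is linear and extends $\tau$.*
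3. *If $x_k\to x$ in measure, then $N(x)\lesssim\liminf N(x_k)$.*
4. *If $x_k\in\mathcal A$ and $N(x-x_k)\to0$, then $x\in\mathcal A$ and $\tau_{\rm pv}(x_k)\to\tau_{\rm pv}(x)$.*

*Proof.* Suppose $z_1+z_2+z_3=0$ in $L_{1,\infty}$. Put $q_j(t)=E_{|z_j|}(t,\infty)$ and $p(t)=q_1(t)\vee q_2(t)\vee q_3(t)$. Then
$$
z_j\big(p(a)-p(b)\big)=z_jE_{|z_j|}(a,b]+z_j\big(p(a)-q_j(a)\big)-z_j\big(p(b)-q_j(b)\big).
$$
The operator $z_j(p(t)-q_j(t))$ has norm at most $t$ and rank at most $\tau(p(t))$. Summing over $j$ and taking traces gives
$$
\Big|\sum_{j=1}^3\tau_{a,b}(z_j)\Big|\le3\sum_{j=1}^3\big(a\,d_{z_j}(a)+b\,d_{z_j}(b)\big). \tag{3.1}
$$
Together with $d_{x+y}(t)\le d_x(t/2)+d_y(t/2)$, this gives the quasi-triangle inequality in 1 and the additivity in 2. The other assertions of 1 and 2 follow from the spectral theorem and dominated convergence.

For 3, pass to a subsequence with $N(x_k)\le M$. Letting $k\to\infty$ in
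$$
t\,d_x(t)\le t\,d_{x_k}(t/2)+t\,d_{x-x_k}(t/2) \tag{3.2}
$$
gives $\|x\|_{1,\infty}\le2M$. For fixed $a,b$ we have $|\tau_{a,b}(x-x_k)|\le b\,d_{x-x_k}(a)\to0$. Applying (3.1) to $x_k$, $x-x_k$, $-x$ and letting $k\to\infty$ gives $|\tau_{a,b}(x)|\lesssim M$.

For 4, inequality (3.2) shows that $t\,d_x(t)\to0$ at $0$ and at $\infty$. The same then holds for each $x-x_k$. By (3.1),
$$
\limsup_{a\to0,\ b\to\infty}|\tau_{a,b}(x)-\tau_{\rm pv}(x_k)|\le N(x-x_k),
$$
and the assertion follows. ∎

## 4. The main estimate for a finite trace

In this section $\tau(1)<\infty$. No constant depends on $\tau(1)$. Put $\|x\|_\cap=\max(\|x\|,\|x\|_1)$. This norm is invariant under adjoints, dominates $\|x\|_2$, and satisfies $\|yxz\|_\cap\le\|y\|\,\|x\|_\cap\|z\|$.

**Proposition 4.1.** *Let $A,B\in\mathcal M$ be self-adjoint with finite disjoint spectra, and let $\|A-B\|_1\le1$. There are a projection $e\in\mathcal M$ and a unitary $u\in\mathcal M$ such that*
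$$
\tau(e)+\operatorname{rk}(1-u)+\|[B,e]\|_\cap+\|(u^*Au-B)e^\perp\|_\cap\lesssim1 .
$$

*Proof.* Put $\delta x=Ax-xB$ and $V=A-B=\delta1$. On $E_A\{\alpha\}\,\mathcal M\,E_B\{\beta\}$ the map $\delta$ is multiplication by $\alpha-\beta\ne0$. So $\delta$ is a bijection of $\mathcal M$, and is a bounded invertible self-adjoint operator on $L_2$.

**Step 1: an approximate intertwiner.** The set $\{x\in\mathcal M:\|\delta x\|\le1\}$ is closed and convex in $L_2$. Let $Q$ be its point nearest to $1$. We claim that
$$
\|\delta Q\|_\cap\le1,\qquad \operatorname{rk}(1-Q)\le2. \tag{4.1}
$$

Put $G=\delta Q$ and $U=\delta^{-1}(1-Q)$, so that $V=G+\delta^2U$. For every contraction $G'\in\mathcal M$, the nearest point property gives
$$
\operatorname{Re}\tau\big(U^*(G'-G)\big)=\operatorname{Re}\tau\big((1-Q)^*(\delta^{-1}G'-Q)\big)\le0 .
$$
Hence $\operatorname{Re}\tau(U^*G)=\|U\|_1$.

Let $U=w|U|$ and $G=y|G|$ be the polar decompositions, and let $r=w^*w$. Since $\|G\|\le1$,
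$$
\|(G-w)|U|^{1/2}\|_2^2\le2\|U\|_1-2\operatorname{Re}\tau(U^*G)=0 .
$$
Thus $Gr=w$. It follows that $r(1-G^*G)r=0$, and so $|G|r=r$. Consequently $r\le|G|$ and $yr=Gr=w$. In particular, $\tau(y^*U)=\tau(ry^*U)=\|U\|_1$.

The function $t\mapsto\operatorname{Re}\tau(y^*e^{itA}Ue^{-itB})$ is bounded by $\|U\|_1$, so it attains its maximum at $t=0$. Its second derivative there is $-\operatorname{Re}\tau(y^*\delta^2U)$. Hence $\operatorname{Re}\tau(y^*\delta^2U)\ge0$, and
$$
\operatorname{rk}U=\tau(r)\le\|G\|_1=\operatorname{Re}\tau(y^*V)-\operatorname{Re}\tau(y^*\delta^2U)\le1 .
$$
Since $1-Q=AU-UB$, this proves (4.1).

**Step 2: a contractive intertwiner.** Put
$$
D=(1+Q^*Q)^{-1},\qquad D_*=(1+QQ^*)^{-1},\qquad T=2QD=2D_*Q.
$$
Then $\|T\|\le1$, and
$$
\delta T=2D_*\big[(1+QQ^*)AQ-QB(1+Q^*Q)\big]D=2D_*GD+\tfrac12TG^*T .
$$
Thus $\|\delta T\|_\cap\le5/2$.

Let $s=\mathbf l(1-Q)\vee\mathbf r(1-Q)$, so that $\tau(s)\le4$. The operator $Q$, and hence $T$, commutes with $s$ and is the identity on $s^\perp H$. Put $W=1-T^*T$. Since $[B,W]=(\delta T)^*T-T^*\delta T$, we obtain
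$$
\operatorname{rk}(1-T)\le4,\qquad 0\le W\le s,\qquad \|[B,W]\|_\cap\le5. \tag{4.2}
$$

**Step 3: the projection.** For $j,k\in\mathbb Z$ put
$$
E_j=E_B[j,j+1),\qquad B_0=\sum_jjE_j,\qquad W_k=\sum_jE_{j+k}WE_j .
$$
Then $\|B-B_0\|\le1$ and $[B_0,W_k]=kW_k$. The sum $W=\sum_kW_k$ is finite and orthogonal in $L_2$. The positive operator
$$
F=\sum_k(1+k^2)W_k^*W_k
$$
commutes with $B_0$. By (4.2),
$$
\tau(F)=\|W\|_2^2+\|[B_0,W]\|_2^2\le\|W\|_2^2+\big(\|[B,W]\|_2+2\|W\|_2\big)^2\lesssim1 .
$$
Since $\sum_k(1+k^2)^{-1}<4$, the Cauchy–Schwarz inequality gives $\|W\zeta\|^2\le4\langle F\zeta,\zeta\rangle$ for all $\zeta\in H$.

Let $e=E_F(1/16,\infty)$. Then $[B,e]=[B-B_0,e]$, and therefore
$$
\tau(e)\lesssim1,\qquad \|We^\perp\|\le\tfrac12,\qquad \|[B,e]\|_\cap\lesssim1. \tag{4.3}
$$

**Step 4: the unitary.** Put $W'=e^\perp We^\perp$. By (4.2) and (4.3), we have $0\le W'\le\frac12$, $\operatorname{rk}W'\le4$ and $\|[B,W']\|_\cap\lesssim1$.

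Let $h=(1-W')^{-1/2}$. The Taylor coefficients of $(1-z)^{-1/2}$ lie in $[0,1]$, so
$$
\|[B,h]\|_\cap\le\sum_{n\ge1}n2^{1-n}\|[B,W']\|_\cap\lesssim1 .
$$
Put $v=Te^\perp h$. Then $v^*v=h(e^\perp-W')h=e^\perp$. From $\delta v=(\delta T)e^\perp h+T[B,e^\perp h]$ we get $\|\delta v\|_\cap\lesssim1$. Also
$$
\operatorname{rk}(1-v)\le\operatorname{rk}(1-T)+\tau(e)+\operatorname{rk}(1-h)\lesssim1 .
$$

Let $s'=\mathbf l(1-v)\vee\mathbf r(1-v)$. Then $v$ is the sum of $1-s'$ and a partial isometry in $s'\mathcal Ms'$. In a finite von Neumann algebra every partial isometry extends to a unitary. Hence there is a unitary $u$ with $ue^\perp=v$ and $\operatorname{rk}(1-u)\le\tau(s')\lesssim1$. Finally,
$$
(u^*Au-B)e^\perp=u^*\delta v+[B,e],
$$
which gives the remaining bound. ∎

**Proposition 4.2.** *If $\tau(1)<\infty$, then (1.3) holds for all self-adjoint $A,B\in\mathcal M$.*

*Proof.* By norm approximation and Lemma 3.1(3), we may assume that the spectra are finite and disjoint. We may also assume $\|f\|_{\rm Lip}\le1$. Put $X=f(A)-f(B)$. It suffices to show, for each $t>0$, that
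$$
t\,d_X(t)+\big|\tau\big(XE_{|X|}(t,\infty)\big)\big|\lesssim\|V\|_1 .
$$
Replacing $A,B,f,\tau$ by $A/t$, $B/t$, $f(t\,\cdot)/t$, $t\tau/\|V\|_1$ reduces this to the case $t=\|V\|_1=1$.

Take $e,u$ from Proposition 4.1, and put
$$
A'=u^*Au,\qquad \tilde A=eA'e+e^\perp Be^\perp,\qquad \tilde B=eBe+e^\perp Be^\perp .
$$
The operators
$$
B-\tilde B=eBe^\perp+e^\perp Be,\qquad A'-\tilde A=(B-\tilde B)+(A'-B)e^\perp+e^\perp(A'-B)e
$$
have $\|\cdot\|_\cap$-norm $\lesssim1$. Write $X=Y+Z$, where
$$
\begin{aligned}
Y&=\big(f(A')-f(\tilde A)\big)+\big(f(\tilde B)-f(B)\big),\\
Z&=\big(f(A)-u^*f(A)u\big)+\big(f(\tilde A)-f(\tilde B)\big).
\end{aligned}
$$
Lemma 2.2 gives $\|Y\|_2\lesssim1$. Lemma 2.3 gives $|\tau(Y)|\lesssim1$ and $|\tau(X)|\le1$, so $|\tau(Z)|\lesssim1$. Also $\operatorname{rk}Z\le2\operatorname{rk}(1-u)+\tau(e)\lesssim1$.

Let $q=E_{|X|}(1,\infty)$ and $p=q\vee\mathbf r(Z)$. Then $\tau(q)\le d_Y(1)+\operatorname{rk}Z\lesssim1$, and so $\tau(p)\lesssim1$. Since $Zp=Z$ and $\|X(p-q)\|\le1$,
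$$
|\tau(Xq)|=\big|\tau(Yp)+\tau(Z)-\tau(X(p-q))\big|\le\|Y\|_2\,\tau(p)^{1/2}+|\tau(Z)|+\tau(p)\lesssim1 .
$$
∎

## 5. Passage to a general trace

Now let $\tau$ be semifinite. Call a self-adjoint pair $(A,B)$ *elementary* if $A,B\in\mathcal M$ and $V=A-B$ has $\rho:=\operatorname{rk}V<\infty$. For such a pair and an interval $J$, put $p_J=\mathbf l(E_B(J)V)$. Then
$$
p_J\le E_B(J),\qquad \tau(p_J)\le\rho,\qquad (E_B(J)-p_J)V=0. \tag{5.1}
$$

**Lemma 5.1.** *Estimate (1.3) holds for elementary pairs. For such a pair there is a unique compactly supported $\xi\in L_1(\mathbb R)$ such that (1.1) holds for all polynomials. It is real, vanishes outside any compact interval $I$ containing both spectra, and satisfies $\|\xi\|_1\le\|V\|_1$ and $\|\xi\|_\infty\le\rho$.*

*Proof.* Partition $I$ into $m$ intervals $J$ of equal length, and let $p=\sum_Jp_J$. By (5.1), $\tau(p)\le m\rho$ and $V=pVp$. Choose points $c_J\in J$. The projection $p$ commutes with $\sum_Jc_JE_B(J)$, which is within $|I|/m$ of $B$ in norm.

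Put $B_m=pBp+p^\perp Bp^\perp$ and $A_m=B_m+V$. Then
$$
\|A-A_m\|_2=\|B-B_m\|_2\le2\,\frac{|I|}{m}\,(m\rho)^{1/2}\to0 .
$$
The operators $A_m,B_m$ have spectra in $I$, commute with $p$, and agree on $p^\perp H$. So $f(A_m)-f(B_m)$ is the corresponding difference for the pair $(pAp,pBp)$ in the algebra $p\mathcal Mp$, whose trace is finite. By Lemma 2.2 it converges to $f(A)-f(B)$ in $L_2$. Proposition 4.2 and Lemma 3.1(3) now give (1.3).

Let $\xi_m$ be the function of Lemma 2.3 for $(pAp,pBp)$. These functions vanish outside $I$ and satisfy both stated bounds. A subsequence therefore converges weakly in $L_2(I)$ to a real $\xi$ with the same properties.

If $f$ is a polynomial of degree $n$, then $f(A_m)-f(B_m)$ and $f(A)-f(B)$ have rank at most $n^2\rho$. Their $L_2$ convergence thus implies $L_1$ convergence, and (1.1) passes to the limit. Uniqueness follows from the Weierstrass theorem. ∎

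Next let $A-B=V\in L_1$ be arbitrary. For $k\ge1$ put
$$
P_k=E_B[-k,k],\qquad V_k=P_k\,VE_{|V|}(1/k,k]\,P_k,\qquad A_k=B+V_k .
$$
Each $V_k$ is bounded and has $\operatorname{rk}V_k<\infty$. Moreover $V_1=0$ and $V_k\to V$ in $L_1$.

For $l\le k$, the operators $A_k,A_l$ are reduced by $P_k$ and agree on $P_k^\perp H$. Their restrictions to $P_kH$ form an elementary pair in $P_k\mathcal MP_k$.

Let $\xi_k$ be the function of Lemma 5.1 for the restrictions of $(A_k,B)$. By uniqueness, $\xi_k-\xi_l$ is the function for the restrictions of $(A_k,A_l)$. Hence $\|\xi_k-\xi_l\|_1\le\|V_k-V_l\|_1$, and we can define
$$
\xi=\lim_k\xi_k\quad\text{in }L_1(\mathbb R).\qquad\text{Then }\|\xi\|_1\le\|V\|_1. \tag{5.2}
$$

**Lemma 5.2.** *Let $f$ be Lipschitz and put $X_k=f(A_k)-f(B)\in P_k\mathcal MP_k$. Then $X=f(A)-f(B)$ exists, and*
$$
N(X-X_k)\lesssim\|f\|_{\rm Lip}\|V-V_k\|_1. \tag{5.3}
$$
*In particular, taking $k=1$, estimate (1.3) holds for all pairs. If $f'(t)=\int e^{ist}\,d\nu(s)$ for a finite complex measure $\nu$, then*
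$$
\|f(A)-f(B)\|_1\le\|\nu\|\,\|V\|_1. \tag{5.4}
$$

*Proof.* By Lemma 5.1, $N(X_k-X_l)\lesssim\|f\|_{\rm Lip}\|V_k-V_l\|_1$. So $X_k$ converges in measure to a self-adjoint $X\in L_0$, and Lemma 3.1(3) gives (5.3). We must show that $f(A)-f(B)=X$.

Since $A-A_k=V-V_k$, Lemma 2.1 gives $\|R_{A_k}-R_A\|_1\to0$. Hence $A_k\to A$ in the strong resolvent sense. The function $(f-i)^{-1}$ is bounded and continuous, so $R_{f(A_k)}\to R_{f(A)}$ strongly [17, Theorem VIII.20].

Put $\Theta=XR_{f(B)}$ and $e_n=E_{|\Theta|}[0,n]$. Lemma 2.1, applied to $f(A_k)-f(B)=X_k$, gives
$$
\big(R_{f(B)}-R_{f(A_k)}-R_{f(A_k)}\Theta\big)e_n=R_{f(A_k)}(X_k-X)R_{f(B)}e_n .
$$
For fixed $n$, the left side is bounded and strongly convergent as $k\to\infty$, while the right side tends to $0$ in measure. Hence
$$
\big(R_{f(B)}-R_{f(A)}-R_{f(A)}\Theta\big)e_n=0.
$$
Letting $n\to\infty$ and using Lemma 2.1 again gives $f(A)-f(B)=X$.

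For (5.4), Duhamel's formula on $P_kH$ gives
$$
X_k=\int\!\!\int_0^1e^{is\theta A_k}V_ke^{is(1-\theta)B}\,d\theta\,d\nu(s).
$$
Thus $\|X_k\|_1\le\|\nu\|\,\|V_k\|_1$, and lower semicontinuity finishes the proof. ∎

## 6. Proof of Theorem A

We first prove that $X=f(A)-f(B)\in\mathcal A$ and that (1.2) holds for an elementary pair, with $\xi$ from Lemma 5.1. Assume $\|f\|_{\rm Lip}\le1$. Let $I$ be a compact interval containing both spectra, with $|I|\ge1$, and let $0<\varepsilon<1$.

**Splitting the function.** Choose a real polynomial $g$ with $|g'|\le2$ on $I$ and $\int_I|f'-g'|\le\varepsilon^2$. Apply the dyadic Calderón–Zygmund decomposition to $f'-g'$ on $I$ at height $\varepsilon$. It gives disjoint open intervals $J_k=(a_k,a_k+\ell_k)\subset I$ with $\sum\ell_k\le\varepsilon$, and a splitting $f'-g'=\phi_0+\phi_1$ on $I$. Here $|\phi_0|\le2\varepsilon$ and $|\phi_1|\le5$ almost everywhere. The function $\phi_1$ vanishes outside $\bigcup J_k$ and has integral zero over each $J_k$.

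Extend $\phi_0,\phi_1$ by zero and integrate. We obtain $f=g+g_0+b$ on $I$, where
$$
\|g_0\|_{\rm Lip}\le2\varepsilon,\qquad \|b\|_{\rm Lip}\le5,\qquad b=0\text{ outside }\textstyle\bigcup J_k,\qquad |b|\le5\ell_k\text{ on }J_k .
$$

**The rough part.** We claim that
$$
N\big(b(A)-b(B)\big)\lesssim\rho\varepsilon. \tag{6.1}
$$
Put $E_k=E_B(J_k)$, $p_k=p_{J_k}$, $q_k=E_k-p_k$ and $q=\sum q_k$. Define
$$
\hat B=B\Big(1-\sum_kE_k\Big)+\sum_k\big(a_kp_k+q_kBq_k\big),\qquad \hat A=\hat B+V .
$$
Then $B-\hat B=\sum_k\big((B-a_k)p_k+p_k(B-a_k)q_k\big)$. By (5.1),
$$
\|A-\hat A\|_1=\|B-\hat B\|_1\le2\rho\varepsilon. \tag{6.2}
$$

By (5.1), $qV=Vq=0$. So $q$ commutes with $\hat A$ and $\hat B$, and $\hat Aq=\hat Bq$. No $a_j$ lies in any $J_k$, so $E_{\hat B}(J_k)q^\perp=0$ for all $k$. It follows that
$$
b(\hat A)-b(\hat B)=b(\hat A)q^\perp=\sum_kb(\hat A)F_k,\qquad F_k:=E_{\hat A}(J_k)q^\perp .
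$$
Let $c_k$ be the midpoint of $J_k$. A nonzero vector $\zeta\in F_kH\cap\ker V$ would satisfy
$$
\tfrac12\ell_k\|\zeta\|>\|(\hat A-c_k)\zeta\|=\|(\hat B-c_k)\zeta\|\ge\tfrac12\ell_k\|\zeta\|,
$$
which is impossible. Hence $F_k\wedge\mathbf r(V)^\perp=0$, so $\tau(F_k)\le\rho$. Therefore $\|b(\hat A)-b(\hat B)\|_1\le5\rho\varepsilon$.

Apply (1.3), proved in Lemma 5.2, to the pairs $(A,\hat A)$ and $(\hat B,B)$. With (6.2) and Lemma 3.1(1), this proves (6.1).

**Conclusion for elementary pairs.** By (6.1), and by (1.3) for $g_0$,
$$
N\big(X-(g(A)-g(B))\big)\lesssim\varepsilon(\|V\|_1+\rho).
$$
The operator $g(A)-g(B)$ lies in $L_1$. Its trace is $\int g'\xi$, which differs from $\int f'\xi$ by at most $\rho\varepsilon^2$. Letting $\varepsilon\to0$ and using Lemma 3.1(4) gives $X\in\mathcal A$ and (1.2).

**General pairs.** In the notation of Lemma 5.2, we now know that $X_k\in\mathcal A$ and $\tau_{\rm pv}(X_k)=\int f'\xi_k$. By (5.2), (5.3) and Lemma 3.1(4), $X\in\mathcal A$ and (1.2) holds.

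The function $\xi$ is unique because $f'$ can be any bounded real measurable function. Taking $f(s)=s$ gives $\int\xi=\tau(V)$. ∎

By (5.4), formula (1.2) is an ordinary trace formula for the functions considered in [11, 16]. So $\xi$ is the usual spectral shift function.

## 7. Proof of Theorem B

Put $X=f(A)-f(B)\in L_1$. Theorem A applies to the pair $(f(A),f(B))$. Let $\eta$ be its spectral shift function, so that $\int\eta=\tau(X)$.

**Step 1: $f'\in L_1(\mathbb R)$.** We construct Lipschitz functions $\phi_n$, close to the identity, such that $\phi_n\circ f$ is also Lipschitz.

Choose open sets $O_n\supset\{|f'|>n\}$ with $|O_n|\to0$. Summing over the components of $O_n$ gives
$$
|f(O_n)|\le\int_{O_n}|f'|\to0 .
$$
Choose open sets $\Omega_n\supset f(O_n)$ with $|\Omega_n|\to0$, and put
$$
\phi_n(y)=\int_0^y\mathbf 1_{\mathbb R\setminus\Omega_n},\qquad f_n=\phi_n\circ f .
$$
Since $\phi_n$ is $1$-Lipschitz, $f_n$ is absolutely continuous and $|f_n'|\le|f'|$ almost everywhere. Moreover, $f_n$ is locally constant on $O_n$. Hence $|f_n'|\le n$ almost everywhere, and $f_n$ is Lipschitz.

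We have $f_n(A)-f_n(B)=\phi_n(f(A))-\phi_n(f(B))$. This operator need not be in $L_1$, but Theorem A computes its principal value trace in two ways:
$$
\int f_n'\,\xi=\tau_{\rm pv}\big(f_n(A)-f_n(B)\big)=\int_{\mathbb R\setminus\Omega_n}\eta. \tag{7.1}
$$
The right side tends to $\tau(X)$.

Since $\sup|f_n-f|\le|\Omega_n|\to0$, we have $\int(f_n'-f')\psi\to0$ for every compactly supported step function $\psi$. Also
$$
\Big|\int(f_n'-f')(\xi-\psi)\Big|\le2\int|f'|\,|\xi-\psi| .
$$
Step functions are dense in $L_1(\mathbb R,|f'|\,ds)$, and this space contains $\xi$ by hypothesis. Hence the left side of (7.1) tends to $\int f'\xi$. This proves (1.1) in this case.

**Step 2: $f$ bounded.** Take a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, and put $\chi_n(s)=\chi(s/n)$. By (5.4), $\|\chi_n(A)-\chi_n(B)\|_1=O(1/n)$. Therefore
$$
(\chi_nf)(A)-(\chi_nf)(B)=\big(\chi_n(A)-\chi_n(B)\big)f(A)+\chi_n(B)X
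$$
lies in $L_1$, and its trace tends to $\tau(X)$. By Step 1 this trace equals $\int(\chi_n'f+\chi_nf')\xi$. The integral tends to $\int f'\xi$ by dominated convergence.

**Step 3: general $f$.** Put $\theta_n(y)=n\sin(y/n)$. By (5.4) for the pair $(f(A),f(B))$, the operator $\theta_n(f(A))-\theta_n(f(B))$ lies in $L_1$. Compute its trace by Theorem A for that pair, and by Step 2 for the bounded function $\theta_n\circ f$. This gives
$$
\int\cos(y/n)\,\eta(y)\,dy=\int\cos(f(s)/n)\,f'(s)\xi(s)\,ds .
$$
Dominated convergence yields $\tau(X)=\int f'\xi$. ∎

## 8. The corollaries and sharpness

**Proof of Corollary C.** Here $L_0=B(H)$, and $X=f(A)-f(B)\in L_{1,\infty}$ is compact. If $\lambda_n\ne0$, put $t=|\lambda_n|/2$. Then $n\le d_X(t)$, and each $\lambda_k$ with $k\ge n$ has modulus at most $2t$. For $b>\|X\|$ it follows that
$$
n|\lambda_n|\le2t\,d_X(t),\qquad \Big|\sum_{k\le n}\lambda_k-\tau_{t,b}(X)\Big|\le2t\,d_X(t).
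$$
The bound on the partial sums follows from (1.3). If $X$ has infinite rank, then $t\to0$ as $n\to\infty$, and the other two assertions follow from $X\in\mathcal A$ and (1.2). If $X$ has finite rank, they are immediate from (1.2). ∎

**Proof of Corollary D.** Put $X=f(A)-f(B)$.

1. The positive operator $X_+=X+X_-$ lies in $\mathcal A$. By monotone convergence, $\tau(X_+)=\tau_{\rm pv}(X_+)<\infty$.

2. Let $g_n$ be a primitive of $\min(|f'|,n)\operatorname{sgn}\xi$. Monotonicity gives $|g_n(s)-g_n(t)|\le|f(s)-f(t)|$. So $g_n=\gamma_n\circ f$ for some $1$-Lipschitz function $\gamma_n$ on $\mathbb R$. Applying Theorem A to both pairs gives
$$
\int\min(|f'|,n)\,|\xi|=\int\gamma_n'\,\xi_{f(A),f(B)}\le\|X\|_1 .
$$
Let $n\to\infty$.

3. For real $\theta\in C_c^\infty(\mathbb R)$, estimate (5.4) shows that Theorem B applies to $\theta\circ f$. Hence
$$
\int\theta'\,\xi_{f(A),f(B)}=\int\theta'(f(s))\,f'(s)\xi(s)\,ds .
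$$
By the area formula for absolutely continuous functions, the sum in the statement defines an integrable function $\sigma$, and the right side equals $\int\theta'\sigma$. Thus $\xi_{f(A),f(B)}-\sigma$ is constant. Being integrable, it is zero. ∎

**The Lipschitz class in Theorem A cannot be enlarged.** Let $f$ be continuous and not Lipschitz. By subdividing intervals, choose $x_k,y_k$ with
$$
0<|x_k-y_k|\le2^{-k},\qquad f(x_k)-f(y_k)\ge2^k|x_k-y_k| .
$$
Choose integers $m_k$ with $2^{-k}\le m_k|x_k-y_k|\le2^{1-k}$. Let $A$ and $B$ be diagonal with entries $x_k$ and $y_k$ respectively, each repeated $m_k$ times. Then $A-B$ is of trace class. The diagonal entries of $f(A)-f(B)$ are positive and have infinite sum, so no finite principal value exists.

**Absolute continuity in Theorem B cannot be dropped.** For $\mathcal M=\mathbb C$, formula (1.1) reads $f(a)-f(b)=\int_b^af'$. Its validity for all $a,b$ is equivalent to local absolute continuity of $f$.
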